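\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\BC{\mathbb{C}}
\newcommand\BN{\mathbb{N}}
\newcommand\BR{\mathbb{R}}
\newcommand\cI{\mathcal{I}}
\newcommand\cL{\mathcal{L}}
\newcommand\cP{\mathcal{P}}
\newcommand\cT{\mathcal{T}}
\newcommand\ga{\gamma}
\newcommand\la{\lambda}
\newcommand\e{\mathrm{e}}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\One{\mathbf{1}}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\norm[2]{\lVert#1\rVert_{#2}}
\newcommand\opnorm[2]{|\!|\!|#1|\!|\!|_{#2}}
\newcommand\lu{L^1(\ga)}
\newcommand\ld{L^2(\ga)}
\newcommand\hu{H^1(\ga)}
\newcommand\huG{\mathfrak{h}^1(\ga)}

\begin{document}

\title[Imaginary powers on the Gaussian Goldberg space]
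{Imaginary powers of the Ornstein--Uhlenbeck operator
on the Hardy space of Goldberg type: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cL$ be the Ornstein--Uhlenbeck operator on $\BR^n$, and let $\huG$
be the Hardy space of Goldberg type for the Gauss measure $\ga$.
Carbonaro, Mauceri and Meda showed, by means of kernel estimates, that
$(r\cI+\cL)^{iu}$ does not map $\huG$ boundedly into $\lu$ when $r>0$ and
$u$ is real and nonzero. We give a one page proof of this theorem, for all
$n$ and $r$ at once, in which no kernel appears: the image of an atom is
tested against a polynomial. The argument also shows that a spectral
multiplier $m(\cL)$ is bounded from $\huG$ to $\lu$ exactly when $m$ is the
moment sequence of a complex measure on $[-1,1]$.
\end{abstract}

\maketitle

\section{Introduction} \label{s: Introduction}

Let $\wrt\ga(x)=\pi^{-n/2}\,\e^{-\abs{x}^2}\wrt x$ be the Gauss measure on
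$\BR^n$, and let $\cL$ be the Ornstein--Uhlenbeck operator, the self-adjoint
realisation of $-\frac12\Delta+x\cdot\nabla$ in $\ld$.

The imaginary powers of $\cL$ are model singular integrals for Gaussian
harmonic analysis. They are bounded on $L^p(\ga)$ for $1<p<\infty$
\cite{St} and of weak type $(1,1)$ \cite{GMST}. G.~Mauceri and S.~Meda
\cite{MM} constructed an atomic Hardy space $\hu$ which these operators map
boundedly into $\lu$. Later A.~Carbonaro, Mauceri and Meda \cite{CMM}
considered a larger space $\huG$, modelled on the local Hardy spaces of
D.~Goldberg \cite{G} and M.~Taylor \cite{T}, in which the atoms of maximal
size need not have integral zero. Their main result is that
\begin{quote}
\emph{if $r>0$ and $u\in\BR\setminus\{0\}$, then $(r\cI+\cL)^{iu}$ is
unbounded from $\huG$ to $\lu$.}
\end{quote}
Its Euclidean counterpart $(r\cI-\Delta)^{iu}$, on the other hand, maps
Goldberg's space boundedly into $L^1(\BR^n)$ \cite{G}. The paper \cite{CMM}
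also contains independent results on trees and manifolds, which will not
concern us.

The proof in \cite{CMM}, the only one we know of, has three parts. First, the
kernel of the operator satisfies a local H\"ormander condition, by an
adaptation of \cite[Thm~7.2]{MM}. Next, for such kernels boundedness on $\huG$
forces a uniform $L^1$ bound away from the diagonal. Finally, this bound is
disproved by estimating from below an oscillatory integral derived from
Mehler's kernel. The details are given for $n=1$ and $r=1$.

In Section~\ref{s: Imaginary powers} we prove the theorem, for all $n$ and
$r$, without any of these steps. We keep the atoms used in \cite{CMM}, namely
the normalised indicators $a_R$ of the balls with centre $(R,0,\dots,0)$ and
radius $1/R$. Given a bounded sequence $m$, we integrate $m(\cL)a_R$ against
$p(x_1/R)$, where $p$ is a polynomial. As $R$ tends to infinity, the integral
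sees only the action of $m(\cL)$ on leading coefficients, and a telescoping
choice of $p$ gives
\begin{equation} \label{f: variation}
\sum_{k=0}^\infty \abs{m(2k)-m(2k+2)}
\leq \liminf_{R\to\infty}\,\norm{m(\cL)a_R}{1}.
\end{equation}
For $m(k)=(r+k)^{iu}$ the terms of the series behave like $\abs{u}/k$, and the
theorem follows. The only estimates required are Schwarz's inequality and a
crude bound for the tail of $\ga$.

The idea of recovering a multiplier from leading coefficients, by rescaling
and sending a point to infinity, is borrowed from probability theory.
O.V.~Sarmanov and Z.N.~Bratoeva \cite{SB} proved that the Hermite multipliers
which define Markov operators are the moment sequences of the probability
measures on $[-1,1]$. S.~Tyan and J.B.~Thomas \cite{TT} extended their idea to
other orthogonal polynomials; see \cite{L} for an account. In those works the
operators are positive. Here there is no positivity, and only the images of
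the atoms $a_R$ are under control; boundedness on $\ld$ makes up for this.
The telescoping polynomials are familiar from F.~Hausdorff's treatment of the
moment problem \cite{H}.

In Section~\ref{s: Multipliers}, which is not needed for the theorem above,
we use the same argument to determine all the operators $m(\cL)$ that are
bounded from $\huG$ to $\lu$. They turn out to be bounded on the whole of
$\lu$. The resulting description of the multipliers of $\lu$ is the
analogue for complex measures of the theorem in \cite{SB}, and we claim no
novelty for it. It should also be compared with the work of W.~Hebisch,
Mauceri and Meda \cite{HMM}, who characterised the continuous functions $M$
for which the operators $M(t\cL)$, $t>0$, are uniformly bounded on $\lu$.

The letter $C$ stands for a finite constant, not always the same, which never
depends on $R$ or on the point $x$.

\section{Notation and background} \label{s: Notation}

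We write $\norm{f}{p}$ for the norm of $f$ in $L^p(\ga)$, and
$\BN=\{0,1,2,\dots\}$. A Euclidean ball $B$, with centre $c_B$ and radius
$r_B$, is \emph{admissible} if $r_B\leq\min(1,1/\abs{c_B})$, and
\emph{maximal} if equality holds. The following definition is that of
\cite{CMM}.

\begin{definition}
An \emph{atom} is either the constant $1$ or a function $a$, supported in an
admissible ball $B$, such that $\norm{a}{2}\leq\ga(B)^{-1/2}$ and, unless $B$
is maximal, $\int a\wrt\ga=0$. The space $\huG$ consists of the sums
$f=\sum_j\la_j\,a_j$, with atoms $a_j$ and $\sum_j\abs{\la_j}<\infty$. The
least bound $\inf\sum_j\abs{\la_j}$, over all such expressions of $f$, is the
norm $\norm{f}{\huG}$.
\end{definition}

Thus $\norm{f}{1}\leq\norm{f}{\huG}$, and atoms have norm at most $1$. An
operator $\cT$ on $\ld$ is \emph{bounded from $\huG$ to $\lu$} if
$\norm{\cT f}{1}\leq C\,\norm{f}{\huG}$ for all finite linear combinations $f$
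of atoms. To disprove this, it is enough to exhibit atoms whose images are
unbounded in $\lu$.

For $R\geq1$, let $B_R$ be the ball with centre $(R,0,\dots,0)$ and radius
$1/R$. It is maximal, so that
$$
a_R=\One_{B_R}/\ga(B_R)
$$
is an atom. On $B_R$ we have $\abs{x}^2\leq(R+1/R)^2\leq R^2+3$, whence
\begin{equation} \label{f: size}
\norm{a_R}{2}^2=\ga(B_R)^{-1}\leq C\,R^n\,\e^{R^2}.
\end{equation}

The Hermite polynomials in $n$ variables form a real orthogonal basis of
$\ld$, and those of degree $k$ are eigenfunctions of $\cL$ with eigenvalue
$k$. Let $\cP_k$ be the orthogonal projection onto their span. For a bounded
sequence $m:\BN\to\BC$ we put
$$
m(\cL)=\sum_{k=0}^\infty m(k)\,\cP_k.
$$
The operator $(r\cI+\cL)^{iu}$ corresponds to $m(k)=(r+k)^{iu}$. Expanding in
the Hermite basis, we see that for all $f$ and $g$ in $\ld$
\begin{equation} \label{f: L2}
\norm{m(\cL)f}{2}\leq\norm{m}{\infty}\,\norm{f}{2}
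\qquad\hbox{and}\qquad
\int \bigl(m(\cL)f\bigr)\,g\wrt\ga=\int f\,\bigl(m(\cL)g\bigr)\wrt\ga.
\end{equation}
The monomial $x_1^k$ is the sum of the monic Hermite polynomial of degree $k$
in $x_1$ and of a linear combination of those of lower degree. Consequently
\begin{equation} \label{f: leading}
m(\cL)\,x_1^k=m(k)\,x_1^k+(\hbox{terms of degree less than $k$ in $x_1$}).
\end{equation}

\section{Imaginary powers of the Ornstein--Uhlenbeck operator}
\label{s: Imaginary powers}

For a bounded sequence $m$, set
$$
A(m)=\liminf_{R\to\infty}\,\norm{m(\cL)a_R}{1}.
$$

\begin{lemma} \label{l: polynomial}
Suppose that $A(m)$ is finite. Then every complex polynomial
$p(s)=\sum_{k=0}^d c_k\,s^k$ satisfies
$$
\Bigl|\sum_{k=0}^d c_k\,m(k)\Bigr|\leq A(m)\,\max_{[-1,1]}\,\abs{p}.
$$
\end{lemma}

\begin{proof}
Write $p_R(x)=p(x_1/R)$. Since $\abs{x_1-R}\leq1$ on $B_R$, formula
\eqref{f: leading} shows that $R^{-k}\,m(\cL)\,x_1^k-m(k)$ is at most $C/R$ in
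absolute value on $B_R$, for $k=0,\dots,d$. Integration against $a_R$ is
averaging over $B_R$, so by \eqref{f: L2}
\begin{equation} \label{f: limit}
I_R:=\int \bigl(m(\cL)a_R\bigr)\,p_R\wrt\ga
=\int a_R\,\bigl(m(\cL)p_R\bigr)\wrt\ga
\longrightarrow\sum_{k=0}^d c_k\,m(k)
\end{equation}
as $R$ tends to infinity.

Now fix $\la>1$, and let $E_R=\{x:\abs{x_1}>\la R\}$. We bound $p_R$ by its
supremum on the complement of $E_R$, and use Schwarz's inequality and
\eqref{f: L2} on $E_R$. This gives
\begin{equation} \label{f: split}
\abs{I_R}\leq\norm{m(\cL)a_R}{1}\,\max_{[-\la,\la]}\,\abs{p}
+\norm{m}{\infty}\,\norm{a_R}{2}\,\norm{\One_{E_R}\,p_R}{2}.
\end{equation}
On $E_R$ we have $\abs{p_R(x)}\leq C\,\abs{x_1}^d$ and $x_1^2/\la>\la R^2$.
Hence
$$
\norm{\One_{E_R}\,p_R}{2}^2
\leq C\,\e^{-\la R^2}\int x_1^{2d}\,\e^{x_1^2/\la}\wrt\ga(x)
\leq C\,\e^{-\la R^2},
$$
the integral being finite because $\la>1$. In view of \eqref{f: size}, the
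last summand in \eqref{f: split} is at most
$C\,R^{n/2}\,\e^{-(\la-1)R^2/2}$, which tends to $0$. We take the lower limit
in \eqref{f: split} as $R\to\infty$, use \eqref{f: limit}, and then let $\la$
decrease to $1$.
\end{proof}

\begin{theorem} \label{t: main}
Suppose that $n\geq1$, $r>0$ and $u\in\BR\setminus\{0\}$. Then
$$
\lim_{R\to\infty}\,\norm{(r\cI+\cL)^{iu}a_R}{1}=\infty.
$$
In particular, $(r\cI+\cL)^{iu}$ is unbounded from $\huG$ to $\lu$.
\end{theorem}

\begin{proof}
Let $m(k)=(r+k)^{iu}$, and assume for a contradiction that $A(m)$ is finite.
Choose complex numbers $\varepsilon_k$ of modulus $1$ such that
$\varepsilon_k\,\bigl(m(2k)-m(2k+2)\bigr)\geq0$, and for $N\geq1$ consider
$$
p(s)=\sum_{k=0}^{N-1}\varepsilon_k\,(s^{2k}-s^{2k+2}).
$$
On $[-1,1]$ the differences $s^{2k}-s^{2k+2}$ are nonnegative, so that
$\abs{p(s)}\leq1-s^{2N}\leq1$ there. By Lemma~\ref{l: polynomial},
$$
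\sum_{k=0}^{N-1}\abs{m(2k)-m(2k+2)}\leq A(m)
$$
for every $N$. This is impossible, because
$$
\abs{m(2k)-m(2k+2)}
=\Bigl|\Bigl(1+\frac{2}{r+2k}\Bigr)^{iu}-1\Bigr|
\sim\frac{\abs{u}}{k}
$$
as $k$ tends to infinity.
\end{proof}

The form of $m$ enters only in the last display, so we have proved
\eqref{f: variation} for every bounded sequence. In particular, the theorem
also holds for $r=0$, whatever value is assigned to $0^{iu}$.

\section{Spectral multipliers} \label{s: Multipliers}

Lemma~\ref{l: polynomial} has a converse, which rests on Mehler's formula in
the following form. For $s$ in $[-1,1]$ and every polynomial $f$ on $\BR^n$,
\begin{equation} \label{f: Mehler}
\sum_{k}s^k\,\cP_kf(x)=\int f\bigl(sx+\sqrt{1-s^2}\,y\bigr)\wrt\ga(y),
\end{equation}
where $s^0=1$. Indeed, the right hand side transforms the generating function
$G_z(x)=\e^{2z\cdot x-\abs{z}^2}$ of the Hermite polynomials into $G_{sz}$.
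The map $(x,y)\mapsto sx+\sqrt{1-s^2}\,y$ carries $\ga\otimes\ga$ to $\ga$.
Therefore the function in \eqref{f: Mehler} has norm at most $\norm{f}{1}$ in
$\lu$.

\begin{theorem} \label{t: multipliers}
For a bounded sequence $m:\BN\to\BC$ the conditions below are equivalent:
\begin{enumerate}
\item[\rm(i)] $m(\cL)$ extends to a bounded operator on $\lu$;
\item[\rm(ii)] $m(\cL)$ is bounded from $\huG$ to $\lu$;
\item[\rm(iii)] $A(m)$ is finite;
\item[\rm(iv)] there is a complex Borel measure $\nu$ on $[-1,1]$ such that
$m(k)=\int s^k\wrt\nu(s)$ for all $k$ in $\BN$.
\end{enumerate}
When they hold, the operator norms in {\rm(i)} and {\rm(ii)}, the number
$A(m)$ and the total variation $\norm{\nu}{}$ all coincide.
\end{theorem}

\begin{proof}
Since $\norm{f}{1}\leq\norm{f}{\huG}$ and $a_R$ is an atom,
\begin{equation} \label{f: chain}
A(m)\leq\opnorm{m(\cL)}{\huG;\lu}\leq\opnorm{m(\cL)}{\lu;\lu}.
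\end{equation}
Thus (i) implies (ii), and (ii) implies (iii).

Assume (iii). By Lemma~\ref{l: polynomial} and the Weierstrass approximation
theorem, the rule $s^k\mapsto m(k)$ extends uniquely to a bounded linear
functional on $C([-1,1])$, of norm at most $A(m)$. The Riesz representation
theorem gives (iv), with a unique $\nu$, and $\norm{\nu}{}\leq A(m)$.

Finally, assume (iv). If $f$ is a polynomial, then
$$
m(\cL)f=\int_{[-1,1]}\sum_k s^k\,\cP_kf\wrt\nu(s),
$$
the sum being finite. Hence
$\norm{m(\cL)f}{1}\leq\norm{\nu}{}\,\norm{f}{1}$, by the observation following
\eqref{f: Mehler}. By continuity this estimate holds for all $f$ in $\ld$,
which is dense in $\lu$. So (i) holds, and the right hand side of
\eqref{f: chain} is at most $\norm{\nu}{}$. Since $\norm{\nu}{}\leq A(m)$, the
four quantities are equal.
\end{proof}

\end{document}
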